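\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calT}{{\mathcal{T}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cyc}[1]{\langle#1\rangle}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Cross Ratios and the Zeros of POPUC]
{Cross Ratios and the Order of the Zeros of
Paraorthogonal Polynomials on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find when interlacing stops being a complete description of the relative
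order of the zeros of several paraorthogonal polynomials. For up to four
degrees, every interlacing arrangement occurs, with common zeros allowed. For
any five degrees, all at least $15$, some interlacing arrangement is impossible.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The zeros of two paraorthogonal polynomials on the unit circle (POPUC) that
come from one measure interlace. We ask whether anything else restricts the
order in which the zeros of several such polynomials appear. Our general
reference is \cite{OPUC1}. Let $\mu$ be a probability measure on the unit circle
$\partial\bbD$ with infinite support. Its monic orthogonal polynomials $\Phi_n$
and Verblunsky coefficients $\alpha_n\in\bbD$ are related by
\begin{equation}\label{1.1}
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n\Phi_n^*(z),\qquad
\Phi_n^*(z)=z^n\,\overline{\Phi_n(1/\bar z)}.
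\end{equation}
Each choice of $\beta_n\in\partial\bbD$ gives a POPUC
\begin{equation}\label{1.2}
\tilde\Phi_n(z)=z\Phi_{n-1}(z)-\bar\beta_n\Phi_{n-1}^*(z),
\end{equation}
which has $n$ simple zeros, all on $\partial\bbD$.

After work of Cantero, Moral, and Vel\'azquez \cite{CMV02} and of Golinskii
\cite{Gol02}, Simon \cite[Theorem~1.4]{Sim} described exactly how the zeros of
$\tilde\Phi_n$ and $\tilde\Phi_{n+1}$ interlace, in terms of one extra point
which is their only possible common zero. He also showed
\cite[Theorem~3.4]{Sim} that for $m>n$ the zeros of $\tilde\Phi_m$ separate those
of $\tilde\Phi_n$. Castillo and Petronilho \cite{CP} extended the first result to
any two degrees, and traced it back to the thesis of Bohnhorst \cite{Boh}.
Converses for consecutive degrees are in \cite{GK,CCP}; see also \cite{MSS}.
Castillo and Gordillo-N\'u\~nez \cite{CG} recently proved the converse for two
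arbitrary degrees when there are no common zeros. These interlacing theorems
and their converses all concern two polynomials. We will show that, as far as
order is concerned, the converse holds for four polynomials and fails for five.
A parallel question, for a polynomial and its derivatives, is studied in
\cite{Kos}.

We need some terminology. A \emph{family} of degrees $1\le n_1<\dots<n_k$
consists of sets $Z_1,\dots,Z_k\subset\partial\bbD$, not necessarily disjoint,
where $Z_j$ has $n_j$ points. It is \emph{realizable} if there are one measure
$\mu$ and parameters $\beta_n$ such that $Z_j$ is the zero set of
$\tilde\Phi_{n_j}$ for every $j$. A \emph{gap} of $Z_j$ is a component of
$\partial\bbD\setminus Z_j$. The family is \emph{interlacing} if
\begin{equation}\label{1.3}
\text{every gap of $Z_i$ contains a point of $Z_j$ whenever $i<j$.}
\end{equation}
Two families have the same \emph{pattern} if an orientation preserving
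homeomorphism of $\partial\bbD$ carries one to the other. So a pattern records
the cyclic order of all the points and which of them coincide. A pattern
\emph{occurs} if some realizable family has it.

The first theorem is largely known. It explains why patterns are the right
objects once $k\ge3$.

\begin{theorem}\label{T1.1}
{\rm(i)} Every realizable family is interlacing.

{\rm(ii)} For $k=2$, every interlacing family is realizable.

{\rm(iii)} For any three degrees with $n_1\ge2$, some interlacing family is not
realizable.
\end{theorem}

Part (i) is \cite[Theorem~3.4]{Sim}. Part (ii) is in \cite{CG} for disjoint sets
and in \cite{GK} for consecutive degrees, and (iii) is an elementary example.
Our main results are the next two theorems.

\begin{theorem}\label{T1.2}
Let $k\le4$. For any degrees $n_1<\dots<n_k$, every interlacing pattern occurs.
Thus a pattern occurs if and only if it satisfies \eqref{1.3}.
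\end{theorem}

\begin{theorem}\label{T1.3}
For any five degrees $15\le n_1<\dots<n_5$, there is an interlacing pattern of
disjoint sets that does not occur. If $n_2,n_3,n_4$ are consecutive, $n_1\ge7$
suffices.
\end{theorem}

So the zeros of five POPUC obey order restrictions that cannot be seen in any
four of them, however far apart the degrees are. The forbidden patterns are
explicit.

\begin{example}\label{E1.4}
Write $a,b,c,d,e$ for zeros of $\tilde\Phi_7,\dots,\tilde\Phi_{11}$,
respectively. The cyclic order
\[
bdeca\,debca\,debdc\,ae\;\;bdcea\,dceba\,dcebd\,cae\;\;bdc\,ebdc\,ae\;\;e
\]
is impossible for every $\mu$ and all $\beta_n$. If any one of the five letters
is erased throughout, the remaining pattern occurs.
\end{example}

Some condition on $n_1$ is needed in Theorem~\ref{T1.3}: the zero of
$\tilde\Phi_1$ can be put anywhere, so Theorem~\ref{T1.2} extends to five degrees
when $n_1=1$. We do not claim that $15$ is optimal, and we do not settle all
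cases with $2\le n_1\le14$. For many degrees, the patterns that occur are rare.

\begin{theorem}\label{T1.5}
There are constants $c_1,c_2>0$ such that, for large $N$, there are at least
$\exp(c_1N^2)$ interlacing patterns of disjoint sets of degrees $1,2,\dots,N$,
and at most $\exp(c_2N\log N)$ of them occur.
\end{theorem}

Our proofs attach a Carath\'eodory function to each zero set and study cross
ratios of these functions. Three functions and the point $\infty$ have a single
cross ratio, which can be constructed by hand, and with enough freedom to
accommodate a fourth zero set. For five functions, two cross ratios obey trace
formulas that can be made to contradict each other. Section~\ref{s2} restates
realizability in terms of measures. Sections~\ref{s3} and \ref{s4} prove
Theorem~\ref{T1.2}, and Section~\ref{s5} proves Theorems~\ref{T1.3} and
\ref{T1.5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
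\section{Quadrature Measures}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We identify $\partial\bbD$ with $\bbR/2\pi\bbZ$ and write $\calT_m$ for the real
trigonometric polynomials of degree at most $m$. Put
\[
s_x(\theta)=2\sin\frac{\theta-x}{2}.
\]
A \emph{sine product} of length $m$ is a function $\pm s_{x_1}\cdots s_{x_m}$.
It equals $\ee^{-\ii m\theta/2}$ times a polynomial of degree $m$ in
$\ee^{\ii\theta}$ whose leading coefficient has modulus one.

\begin{lemma}\label{L2.1}
Let $V$ and $W$ be sine products of lengths $m$ and $m-2r$, where $r\ge1$.

{\rm(a)} For real $\kappa$, the function $V+\kappa W$ has at most $m$ zeros on
the circle, counting multiplicity. If it has $m$, it is a sine product.

{\rm(b)} If $W/V$ has only simple poles, the measure
$\sum_x\Res_x(W/V)\,\delta_x$ annihilates $\calT_{r-1}$.
\end{lemma}

\begin{proof}
Adding $\kappa W$ changes neither the degree nor the leading coefficient of the
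polynomial $\ee^{\ii m\theta/2}V$. This gives (a). For $\psi\in\calT_{r-1}$, the
function $\psi W/V$ is $2\pi$-periodic and tends to zero as
$\operatorname{Im}\theta\to\pm\infty$. So its residues in a period strip sum to
zero, which is (b).
\end{proof}

In particular, if $S$ is a set of $2n$ points and $V$ is a sine product with
these zeros, the residues of $1/V$ define a measure $\sigma_S$ on $S$ that has
alternating signs and annihilates $\calT_{n-1}$. Every measure on $S$ that
annihilates $\calT_{n-1}$ is a multiple of $\sigma_S$, because an element of
$\calT_{n-1}$ can take arbitrary values at $2n-1$ points.

The next proposition is a form of Szeg\H{o} quadrature; for two degrees, compare
\cite[Section~2]{CG}.

\begin{proposition}\label{P2.2}
A family is realizable if and only if there are positive measures $\mu_j$, with
support exactly $Z_j$, such that
\begin{equation}\label{2.1}
\mu_j-\mu_i\ \text{annihilates}\ \calT_{n_i-1}\qquad(i<j).
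\end{equation}
It is enough to check \eqref{2.1} for $j=i+1$.
\end{proposition}

\begin{proof}
The Szeg\H{o} quadrature theorem \cite{JNT} says that the zeros of
$\tilde\Phi_n$ can be given strictly positive masses so that the resulting
measure agrees with $\mu$ on $\calT_{n-1}$. This proves necessity.

Conversely, the $\mu_j$ have equal total mass, which we take to be one. The
measure $\mu_k$ has Verblunsky coefficients
$\alpha_0,\dots,\alpha_{n_k-2}\in\bbD$. Continuing them by zeros gives a measure
$\mu$ of infinite support that agrees with $\mu_k$ on $\calT_{n_k-1}$ (the
Bernstein--Szeg\H{o} approximation \cite[Section~1.7]{OPUC1}). Let $n=n_j$ and let
$P$ be the monic polynomial with zeros $Z_j$. Since $P$ vanishes on the support
of $\mu_j$, and $\mu_j$ agrees with $\mu$ on $\calT_{n-1}$, it is orthogonal to
$z,\dots,z^{n-1}$ in $L^2(\mu)$. The polynomials of degree at most $n$ with this
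property are spanned by $z\Phi_{n-1}$ and $\Phi_{n-1}^*$. As $P$ is monic and
$\abs{P(0)}=1$, it has the form \eqref{1.2}. The last assertion holds because the
spaces $\calT_m$ are nested.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
(i) Let $i<j$. The claim is trivial if $n_i=1$. Otherwise, suppose a gap $(x,y)$
of $Z_i$ misses $Z_j$. The function
$s_xs_y\prod_{w\in Z_i\setminus\{x,y\}}s_w^2$ lies in $\calT_{n_i-1}$, vanishes
on $Z_i$, and is positive on the nonempty set $Z_j\setminus Z_i$. This
contradicts \eqref{2.1}.

(ii) As in \cite{CG}, we add up solutions of minimal support. For each
$Y\subset Z_2$ that consists of one point from every gap of $Z_1$, take
$\sigma_{Y\cup Z_1}$, with the sign that makes it positive on $Y$. The sum
$\sigma=\sigma^+-\sigma^-$ of these measures is positive on $Z_2\setminus Z_1$
and negative on $Z_1$. Adding the counting measure of $Z_1\cap Z_2$ to
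$\sigma^-$ and to $\sigma^+$ gives $\mu_1$ and $\mu_2$.

(iii) Let $Z_2$ and $Y$ be the sets of $n_2$th roots of $1$ and of $-1$. Choose
$Z_1$ not equally spaced and with all gaps longer than $2\pi/n_2$. Let $Z_3$
consist of $Y$ and $n_3-n_2$ further points within $\delta$ of $Y$. This family
is interlacing. If it were realizable for a sequence $\delta\to0$, weak limits
would give probability measures $\mu_1,\mu_2,\mu_3$, carried by $Z_1,Z_2,Y$,
that obey \eqref{2.1}. Then $\mu_3-\mu_2$ is a multiple of $\sigma_{Y\cup Z_2}$,
so $\mu_2$ is uniform and $\int z^l\,d\mu_1=0$ for $0<\abs l<n_1$. Let $P$ be
monic with zeros $Z_1$. For $0<l<n_1$, its coefficient of $z^l$ is
$\int Pz^{-l}\,d\mu_1=0$. So $Z_1$ is equally spaced, a contradiction.
\end{proof}

From now on we index the sets by letters, with degrees increasing in
alphabetical order, and call $j$ \emph{faster} than $i$ if $n_j>n_i$. A pattern
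is then a cyclic word whose \emph{symbols} are nonempty sets of letters. We
write $b$ for the symbol $\{b\}$, $[bd]$ for $\{b,d\}$, and so on. Condition
\eqref{1.3} says that every faster letter appears strictly between any two
successive appearances of a letter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cross Ratios and Three Degrees}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section the letters are $b,c,d$. Given measures as in
Proposition~\ref{P2.2}, the function
\begin{equation}\label{3.1}
F_j(\theta)=-\frac12\int\cot\frac{\theta-x}{2}\,d\mu_j(x)
\end{equation}
increases from $-\infty$ to $\infty$ on each gap of $Z_j$. Our plan is to
prescribe the order of the values $F_b,F_c,F_d$ combinatorially, then construct
the ratio $(F_d-F_c)/(F_c-F_b)$, and finally recover the measures.

A \emph{queue} is an ordering of the letters, written with the front on the
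left; the front will correspond to the largest $F_j$. There are two kinds of
\emph{moves}.
\begin{itemize}
\item The \emph{call} of a symbol is allowed when its letters stand at the front,
slowest first. It sends them to the back, fastest first.
\item For $j$ faster than $i$, the \emph{pass} $(ij)$ is allowed when $i$ stands
directly ahead of $j$. It exchanges them.
\end{itemize}
A \emph{diagram} for a cyclic word is a cyclic sequence of queues, joined by
moves, whose calls spell that word.

Fix an interlacing word and a place between two successive symbols. The
\emph{natural} queue there lists the letters in the order of their next
appearances, with ties broken slowest first. A queue is \emph{safe} there if any
letter standing ahead of a slower one next appears strictly before that slower
one. A pass $(ij)$ is safe if $j$ next appears strictly before $i$.

\begin{lemma}\label{L3.1}
Every interlacing word has a diagram. Moreover, suppose that on some disjoint
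strings of consecutive symbols we prescribe sequences of moves, each of which
starts from the natural queue, calls its string, and uses only safe passes. Then
the diagram can be chosen to contain these sequences.
\end{lemma}

\begin{proof}
The natural queue is safe and allows the next symbol to be called. Safe passes
preserve safety. So does the call of the next symbol $I$. To see this, let $j$ be
faster than $i$. If $i\in I$, then $j$ next appears strictly before $i$, by
interlacing. If only $j$ is in $I$, it ends up behind $i$. If neither is, nothing
changes for this pair.

A safe queue that is not natural has two neighbors in the order opposite to the
natural one. By safety, the slower of them is ahead, so a safe pass exchanges
them. Repeating this leads to the natural queue. We may therefore return to the
natural queue after each prescribed string and after each remaining symbol, and
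the sequence of queues closes up.
\end{proof}

Place the moves of a diagram at distinct points of the circle, in their cyclic
order. Let $P_j$ be a sine product with simple zeros at the calls that contain
$j$. For $j$ faster than $i$, let $A_{ij}$ be one with simple zeros at the passes
$(ij)$ and at the calls that contain both letters. The letter $i$ loses its lead
over $j$ exactly at the passes $(ij)$ and the calls containing $i$. It regains
the lead exactly at the calls containing $j$ but not $i$. Equating the numbers of
these events shows that
\begin{equation}\label{3.2}
A_{ij}\ \text{has length}\ n_j-n_i.
\end{equation}

We give every move a \emph{label} and every queue an \emph{interval}:
\begin{center}
\begin{tabular}{l|c}
move&label\\\hline
call $b$, pass $(cd)$&$0$\\
call $d$, pass $(bc)$&$\infty$\\
call $c$, pass $(bd)$&$-1$\\
call of two or three letters&$*$
\end{tabular}
\qquad
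\begin{tabular}{c|c}
middle letter&interval\\\hline
$c$&$(0,\infty)$\\
$d$&$(-1,0)$\\
$b$&$(-\infty,-1)$
\end{tabular}
\end{center}
The interval is the one containing $(F_d-F_c)/(F_c-F_b)$ when the given letter
has the middle value. Note that
\begin{equation}\label{3.3}
A_{cd}P_b=QW,\qquad A_{bc}P_d=QV,\qquad A_{bd}P_c=QU,
\end{equation}
where $W,V,U$ are sine products with simple zeros at the labels $0,\infty,-1$,
respectively, and $Q$ has simple zeros at the calls of two letters and double
zeros at the calls of three.

A cyclic sequence of labels, separated by intervals, is a \emph{scheme} if:
\begin{itemize}
\item[(S1)] At $*$ the interval is unchanged. At any other label it changes from
one of the two intervals with that endpoint to the other. (We identify
$\pm\infty$.)
\item[(S2)] Each appearance of $(-\infty,-1)$ has the label $\infty$ on one side
and $-1$ on the other.
\item[(S3)] The number of labels $\infty$ exceeds the number of labels $0$ by a
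positive even integer.
\end{itemize}

\begin{lemma}\label{L3.2}
The labels and intervals of a diagram form a scheme.
\end{lemma}

\begin{proof}
A call of two or three letters reverses the queue, so it keeps the middle letter.
The rest of (S1) is read off from the tables. The queue $cbd$ can be entered only
by the call $d$ or the pass $(bc)$, and left only by the call $c$ or the pass
$(bd)$. For $dbc$, entering and leaving are interchanged. This gives (S2). By
\eqref{3.2} and \eqref{3.3}, the excess in (S3) is $2(n_c-n_b)$.
\end{proof}

Suppose the labels of a scheme are placed at distinct points, in order. Let $W$
and $V$ be sine products with simple zeros at the labels $0$ and $\infty$. We say
that $\rho=\kappa W/V$, with $\kappa$ real and nonzero, \emph{fits} the scheme if
$1+\rho$ has simple zeros at the labels $-1$ and, at all points other than the
labels $0,\infty,-1$, the value of $\rho$ lies in the prescribed interval.

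\begin{lemma}\label{L3.3}
The labels of any scheme can be placed so that some $\rho$ fits it.
\end{lemma}

\begin{proof}
Place the labels $0$ and $\infty$ arbitrarily, in order. By (S3), $W/V$ is
$2\pi$-periodic. By (S1), the sign of $\kappa$ can be chosen so that $\rho$ has
the prescribed sign everywhere. For small $\abs\kappa$, the function
$V+\kappa W$ has a simple real zero close to each zero of $V$, necessarily on the
side where $\rho<0$. By Lemma~\ref{L2.1}(a) it has no others. By (S1) and (S2),
the labels $-1$ are arranged in the same way: there is one next to each label
$\infty$, on its negative side, and there are no others. So we put them at these
zeros. Then we put the labels $*$ in the proper arcs.
\end{proof}

\begin{proposition}\label{P3.4}
If $\rho$ fits the scheme of a diagram, the positions of the calls form a
realizable family. The measures in Proposition~\ref{P2.2} can be chosen so that,
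for $j=c,d$,
\begin{equation}\label{3.4}
\mu_b(\{x\})=\biggl|\frac{A_{bj}(x)}{P_b'(x)P_j(x)}\biggr|
\qquad(x\in Z_b\setminus Z_j).
\end{equation}
At a point $x\in Z_b\cap Z_c\cap Z_d$, the mass $\mu_b(\{x\})$ may be any number
that exceeds $\abs{\Res_x(A_{bj}/P_bP_j)}$ for both $j=c,d$.
\end{proposition}

\begin{proof}
By (S1) and (S2), $U$ and $V$ have the same length, so Lemma~\ref{L2.1}(a) gives
$V+\kappa W=\pm U$. Put
\[
R_{bc}=\pm\frac{A_{bc}}{P_bP_c},\qquad R_{cd}=\rho R_{bc},\qquad
R_{bd}=R_{bc}+R_{cd}.
\]
By \eqref{3.3},
\[
R_{cd}=\pm\kappa\,\frac{A_{cd}}{P_cP_d},\qquad R_{bd}=\pm\frac{A_{bd}}{P_bP_d}.
\]
Thus $R_{ij}$ has simple poles on $Z_i\cup Z_j$, simple zeros at the passes
$(ij)$, and no other real zeros or poles. In particular, $R_{bc}$ changes sign
exactly when $b$ and $c$ change their relative order. Choose its sign so that it
is positive when $c$ is ahead of $b$. On an arc between two moves, attach the
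numbers $0,R_{bc},R_{bd}$ to $b,c,d$. Since $\rho$ fits, the middle number belongs
to the middle letter of the queue. Hence the queue lists the numbers in
decreasing order. That is, $R_{ij}>0$ exactly when $j$ is ahead of $i$.

For each call $x$, define masses by
\begin{equation}\label{3.5}
\mu_j(\{x\})-\mu_i(\{x\})=-\Res_xR_{ij}.
\end{equation}
These equations are consistent, and they fix the three masses up to a common
additive constant. If all three letters are called at $x$, any choice allowed in
the statement makes the masses positive. Otherwise the letters not called have
equal masses, which we set to zero. Just before $x$, a called letter is ahead of
an uncalled one. So $R_{ij}$ has a negative residue if $j$ is called and $i$ is
not, and a positive residue in the opposite case. In both cases the called letter
gets positive mass. Now \eqref{2.1} follows from \eqref{3.2} and
Lemma~\ref{L2.1}(b), and \eqref{3.4} follows from \eqref{3.5}.
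\end{proof}

Together, the results of this section prove Theorem~\ref{T1.2} for $k=3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large Masses and Four Degrees}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $w$ be an interlacing word in $a,b,c,d$, let $w'$ be the word left when $a$ is
erased, and put $N=n_a$. We will realize $w'$ so that $\mu_b$ has one large,
adjustable mass in each of the $N$ gaps of $a$. The masses are made large by
shrinking suitable strings of symbols.

\begin{lemma}\label{L4.1}
Strictly between any two successive appearances of $a$ in $w$, there is a string
of consecutive symbols of one of the following types.
\begin{itemize}
\item[(B1)] Each of $b,c,d$ appears in it exactly once.
\item[(B2)] It is $x\,d^{\,r}y$ or $y\,d^{\,r}x$, where $x$ is $b$ or $[bd]$, $y$
is $c$ or $[cd]$, $r\ge0$, and $d$ appears at least twice in all.
\end{itemize}
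\end{lemma}

\begin{proof}
All of $b,c,d$ appear in the gap. Take a shortest string in the gap that contains
both $b$ and $c$. These two letters appear once each, at its ends, and any
interior symbols equal $d$. If $d$ appears in the string, it is of type (B1) or
(B2). If not, it is $bc$, $cb$, or $[bc]$, and it has a neighboring symbol inside
the gap. That symbol cannot contain $b$ or $c$, since the letter would then appear
twice with no $d$ strictly between. So the neighbor is $d$, and adjoining it gives
type (B1).
\end{proof}

Choose one such string in each gap of $a$, and call these the \emph{blocks}. We
prescribe moves on them as in Lemma~\ref{L3.1}. A block of type (B1) can be called
from the natural queue with no passes. For $[bd]\,d^{\,r}[cd]$ and its reverse, use
\begin{gather*}
bdc\xrightarrow{[bd]}cdb\,
\Bigl(\xrightarrow{(cd)}dcb\xrightarrow{\ d\ }cbd\xrightarrow{(bd)}cdb\Bigr)^{r}
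\xrightarrow{[cd]}bdc,\\
cdb\xrightarrow{[cd]}bdc\,
\Bigl(\xrightarrow{(bd)}dbc\xrightarrow{\ d\ }bcd\xrightarrow{(cd)}bdc\Bigr)^{r}
\xrightarrow{[bd]}cdb,
\end{gather*}
where the exponent means repetition. In the other blocks of type (B2) we have
$r\ge1$. If such a block begins with a single letter, the call of that letter
replaces the first two moves above. If it ends with one, its call replaces the
last two. All these sequences start from the natural queue and have only safe
passes. Fix a diagram for $w'$ that contains them.

Call three consecutive labels a \emph{turn} if they are $0,\infty,-1$ in some
order. By inspection:
\begin{itemize}
\item A block of type (B1) with two symbols carries one label $*$ and one other
label.
\item Any other block carries $r\ge0$ identical turns in succession, and apart from
these only labels $*$ at its ends.
\item No block contains a pass $(bc)$, and blocks of type (B1) contain no passes.
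\end{itemize}

\begin{proposition}\label{P4.2}
For some $\eps_0>0$ and all $\eps=(\eps_1,\dots,\eps_N)\in(0,\eps_0]^N$, there are
positive measures $\mu_b,\mu_c,\mu_d$ that obey \eqref{2.1}, whose supports have
the pattern $w'$, and which have the following properties.

{\rm(a)} The positions of the symbols and the masses of $\mu_b$ are continuous in
$\eps$.

{\rm(b)} As $\eps\to0$, the positions converge. Two symbols have the same limit if
and only if they lie in the same block.

{\rm(c)} If $b_k$ is the point of $Z_b$ in the $k$th block, then
$\eps_k\,\mu_b(\{b_k\})$ lies between two positive constants. The other masses of
$\mu_b$ are bounded.
\end{proposition}

\begin{proof}
Delete from the scheme of our diagram every $*$ and, one at a time, the turns of
the blocks. The result is again a scheme. Indeed, a turn starts and ends in the
same interval and contains one $0$ and one $\infty$, so (S1) and (S3) persist. If
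that interval is $(-\infty,-1)$, the turn has $-1$ at one end and $\infty$ at the
other. Its neighbors are then $\infty$ and $-1$, so (S2) persists too.

Let $\rho_0$ fit the smaller scheme. If the $k$th block is of type (B1) with two
symbols, one of its labels survives; let $t_k$ be the position of that label. To
each other block assign a point $t_k$, and to each $*$ outside the blocks a
position, inside the arc from which it was deleted. Choose these points distinct
and in the correct order.

Suppose the $k$th block has $r\ge1$ turns. Its labels $0$ and $\infty$ alternate.
Fix real numbers $x_1,\dots,x_r$ and $y_1,\dots,y_r$ that alternate in the same
way, and form the factor
\[
\prod_{l=1}^r\frac{s_{t_k+\eps_kx_l}}{s_{t_k+\eps_ky_l}}.
\]
Let $\rho_\eps$ be $\rho_0$ times all these factors. As $\eps\to0$, the product of
the factors tends to $1$, locally uniformly in complex $\theta$, away from the
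points $t_k$ just used. So the zeros of $1+\rho_0$ persist as simple real zeros of
$1+\rho_\eps$. Near such a $t_k$,
\begin{equation}\label{4.1}
\rho_\eps(t_k+\eps_ku)\longrightarrow\rho_0(t_k)\prod_{l=1}^r\frac{u-x_l}{u-y_l},
\end{equation}
locally uniformly for complex $u\ne y_l$.

The zeros and poles of the limit in \eqref{4.1} alternate, so its residues have
one sign and its derivative has no real zero. As $u$ runs through $\bbR$, it
therefore goes monotonically $r$ times around $\bbR\cup\{\infty\}$. It starts in
the same interval as the block, and meets $0$ and $\infty$ in the same order as
the block. Hence it reproduces the turns of the block. If $u_1,\dots,u_r$ are the
points where it equals $-1$, then $1+\rho_\eps$ has simple real zeros at
$t_k+\eps_k(u_l+o(1))$.

We have now found as many zeros of $1+\rho_\eps$ as $\rho_\eps$ has poles. By
Lemma~\ref{L2.1}(a) there are no more. Being simple, these zeros are continuous in
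$\eps$.

It remains to place the labels $*$ of the blocks. In a block of type (B1) with two
symbols, put $*$ at distance $\eps_k$ from the other label, on the proper side. In
the other blocks, use points $t_k+\eps_ku$ with fixed distinct values of $u$, taken
to the left or right of all the $x_l,y_l,u_l$ as required. For small $\eps_0$, the
function $\rho_\eps$ fits the full scheme, and (b) holds. Distinct moves of the
$k$th block are at distances comparable to $\eps_k$. All other pairs of moves stay
a fixed distance apart.

Apply Proposition~\ref{P3.4}. At a symbol $[bcd]$ the residues mentioned there are
bounded. We give it $\mu_b$-mass $1/\eps_k$ if it is the $k$th block, and a large
constant mass if it is not a block. All other masses of $\mu_b$ are given by
\eqref{3.4}. They are continuous, and bounded outside the blocks. If
$b_k\notin Z_c$, use \eqref{3.4} with $j=c$: the block contains no zero of $A_{bc}$,
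one zero of $P_b$, and one zero of $P_c$, so the mass is comparable to $1/\eps_k$.
If the symbol at $b_k$ is $[bc]$, the block is $[bc]\,d$ or $d\,[bc]$, and the same
argument works with $j=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Only the case of four degrees remains. Take the measures of
Proposition~\ref{P4.2}, and define points $a_1,\dots,a_N$ as follows. If $a$ shares
a symbol of $w$ with other letters, use the position of the corresponding symbol of
$w'$. If it stands alone, use the midpoint of the arc between its two neighbors.
With $Z_a=\{a_1,\dots,a_N\}$, the four sets have the pattern $w$ for every $\eps$.
We must choose $\eps$ so that a suitable $\mu_a$ exists.

The $2N$ points of $S=\{a_k\}\cup\{b_k\}$ alternate and are continuous in $\eps$.
Since the blocks lie strictly inside the gaps of $a$, these points have distinct
limits as $\eps\to0$. After decreasing $\eps_0$, they stay a fixed distance apart.
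Let $\sigma=\pm\sigma_S$ be positive at the $b_k$ and negative at the $a_k$. Its
masses are bounded and bounded away from zero. Let $\nu_0$ be the part of $\mu_b$
away from the $b_k$. Trigonometric interpolation at $2N-1$ of the points of $S$
gives a real measure $\nu$ on $S$ that agrees with $\nu_0$ on $\calT_{N-1}$. It is
bounded and continuous in $\eps$. For $M>0$ put
\[
f_k(\eps)=\mu_b(\{b_k\})+\nu(\{b_k\})-M\sigma(\{b_k\}),\qquad
m_k(\eps)=\nu(\{a_k\})-M\sigma(\{a_k\}).
\]
By Proposition~\ref{P4.2}(c), we can fix $M$ so large that all $m_k>0$, and
$f_k<0$ whenever $\eps_k=\eps_0$. We can then fix $\delta>0$ so small that $f_k>0$
whenever $\eps_k=\delta$.

The Poincar\'e--Miranda theorem \cite{Mir} says that $N$ continuous functions on
an $N$-dimensional cube have a common zero if, for each $k$, the $k$th function has
opposite signs on the $k$th pair of opposite faces. So all $f_k$ vanish at some
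$\eps\in[\delta,\eps_0]^N$. There, put $\mu_a=\sum m_k\delta_{a_k}$. Then
\[
\mu_b-\mu_a=M\sigma+(\nu_0-\nu)
\]
annihilates $\calT_{N-1}$, and Proposition~\ref{P2.2} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trace Formulas and Five Degrees}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a realizable family of disjoint sets, with probability measures $\mu_j$
as in Proposition~\ref{P2.2}. Their Carath\'eodory functions
\[
G_j(z)=\int\frac{\ee^{\ii x}+z}{\ee^{\ii x}-z}\,d\mu_j(x)
\]
are related to \eqref{3.1} by $F_j(\theta)=\frac{\ii}{2}G_j(\ee^{\ii\theta})$. For
$j$ faster than $i$, call a gap of $Z_j$ an \emph{$ij$-window} if it contains no
point of $Z_i$.

\begin{lemma}\label{L5.1}
The function $G_j-G_i$ has zeros of order exactly $n_i$ at $0$ and $\infty$, one
simple zero in each $ij$-window, and no other zeros. At the zero in a window,
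$F_j-F_i$ changes from negative to positive.
\end{lemma}

\begin{proof}
This rational function has degree $n_i+n_j$. By \eqref{2.1}, it vanishes to order
at least $n_i$ at $0$ and at $\infty$. There are at least $n_j-n_i$ windows, and on
each of them $F_j-F_i$ runs continuously from $-\infty$ to $\infty$. That accounts
for all the zeros.
\end{proof}

We again call the zeros on the circle \emph{passes} $(ij)$. They play the role of
the extra points in the interlacing theorems of \cite{Sim,CP}. List the letters by
decreasing $F_j(\theta)$ and read the list cyclically. The $F_j$ are continuous as
maps into $\bbR\cup\{\infty\}$, so the cyclic order of a set of letters changes
only at a pass between two of them. Let $\cyc{ijl}$ be the function of $\theta$
that equals $1$ when these three letters are in the cyclic order $ijl$, and $0$
otherwise. By Lemma~\ref{L5.1}, if $n_i<n_j<n_l$, then
\begin{equation}\label{5.1}
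\cyc{ilj}\ \text{jumps by $+1$ at $(ij)$ and $(jl)$, and by $-1$ at $(il)$.}
\end{equation}
If two of these passes coincide, so does the third. The order then changes from
$ijl$ to $lji$, and the three jumps add.

The next result says that the passes of different pairs are not independent. Its
proof uses the boundary argument of an analytic function, in the manner of Krein's
spectral shift.

\begin{proposition}\label{P5.2}
Let $n_p<n_q<n_r<n_s$ and put $\xi_{pqrs}=\cyc{prq}-\cyc{psq}$. This function equals
$1$ for the cyclic order $prqs$, $-1$ for $psqr$, and $0$ otherwise. It satisfies
\begin{equation}\label{5.2}
\int_0^{2\pi}\psi\,\xi_{pqrs}\,d\theta=0\qquad(\psi\in\calT_{n_r-n_q-1}).
\end{equation}
\end{proposition}

\begin{proof}
Consider the cross ratio
\[
H=\frac{(G_r-G_p)(G_s-G_q)}{(G_s-G_p)(G_r-G_q)}
=1+\frac{(G_q-G_p)(G_s-G_r)}{(G_s-G_p)(G_r-G_q)}.
\]
By Lemma~\ref{L5.1} and the second form, $H(z)=1+O(z^{n_r-n_q})$. In the first form
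the poles of the $G_j$ cancel, so
\[
H(z)=\prod_x(1-\ee^{-\ii x}z)\Big/\prod_y(1-\ee^{-\ii y}z),
\]
where $x$ runs over the passes $(pr)$ and $(qs)$, and $y$ over $(ps)$ and $(qr)$.
The branch of $\log H$ that vanishes at $0$ lies in the Hardy space of square
summable power series, and is $O(z^{n_r-n_q})$. Hence the boundary function
$\pi^{-1}\arg H$ is orthogonal to $\calT_{n_r-n_q-1}$.

Since $H$ is real on the circle, this boundary function is an integer valued step
function. It jumps by $-1$ at each $x$ and by $+1$ at each $y$. By \eqref{5.1},
$\xi_{pqrs}$ has the same jumps. So $\xi_{pqrs}-\pi^{-1}\arg H$ is an integer
constant, equal to the mean of $\xi_{pqrs}$. Both $\cyc{prq}$ and $\cyc{psq}$ jump
at a pass $(pq)$, so their means lie in $(0,1)$. The constant is therefore zero.
\end{proof}

Now take five letters $a,b,c,d,e$, and put $g=n_c-n_b$ and $h=n_d-n_c$. Define
\[
X=\cyc{adc},\qquad Y=\cyc{bec},\qquad
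\xi=X-\cyc{aec},\qquad\eta=\cyc{aec}-Y.
\]
Then $\xi=\xi_{acde}$. Also, $\eta$ equals $1$ for the cyclic order $aebc$, $-1$ for
$acbe$, and $0$ otherwise, so $\eta=-\xi_{abce}$. By \eqref{5.2},
\begin{equation}\label{5.3}
\int_0^{2\pi}(\psi\xi+\chi\eta)\,d\theta=0
\qquad(\psi\in\calT_{h-1},\ \chi\in\calT_{g-1}).
\end{equation}
From the definitions, and because $\xi=-1$ only for the order $aecd$,
\begin{equation}\label{5.4}
\begin{aligned}
\xi&\ge0\ \text{ if $X=1$ or $\cyc{edc}=1$},&\qquad\xi&\le0\ \text{ if $X=0$},\\
\eta&\ge0\ \text{ if $Y=0$ or $\cyc{abc}=1$},&\qquad\eta&\le0\ \text{ if $Y=1$}.
\end{aligned}
\end{equation}

Our forbidden words are built from the following \emph{pieces}, where $m\ge0$.
\begin{center}\small
\begin{tabular}{l|l|l}
piece&numbers of $a,b,c,d,e$&windows\\\hline
$B_m=bdc\,(ebdc)^m\,ae$&$1,m+1,m+1,m+1,m+1$&$ab,ac,ad,ae$\\
$C_m=bdc\,(edc)^m\,ae$&$1,1,m+1,m+1,m+1$&$ac,ad,ae,bc,bd,be$\\
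$D_m=bd\,(ed)^m\,cae$&$1,1,1,m+1,m+1$&$ad,ae,bd,be,cd,ce$\\
$E_m=(e)^m$&$0,0,0,0,m$&$ae,be,ce,de$\\
$C_*=bdcea\,dceba\,dcebd\,cae$&$3,3,4,4,4$&as for $C_1$\\
$D_*=bdeca\,debca\,debdc\,ae$&$3,3,3,4,4$&as for $D_1$
\end{tabular}
\end{center}
A piece occupies the arc from the final $e$ of the preceding piece to its own final
$e$. The last column lists the windows inside this arc; there are $m$ of each kind.
Numbering the symbols of a piece from $1$, with $0$ for the preceding $e$, the
windows of the starred pieces are
\begin{equation}\label{5.5}
\begin{aligned}
C_*:&\quad ae\,(0,4),\ bd\,(2,6),\ bc\,(3,7),\ be\,(4,8),\ ad\,(11,15),\ ac\,(12,16);\\
D_*:&\quad ae,ce\,(0,3),\ bd\,(2,6),\ be\,(3,7),\ ad,cd\,(11,14).
\end{aligned}
\end{equation}

\begin{lemma}\label{L5.3}
Let $w$ be a cyclic concatenation of pieces with $1\le n_a<\dots<n_e$. Then $w$ is
interlacing. In any realizable family with this pattern, there are open arcs with
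disjoint closures, called $c$-arcs and $d$-arcs, with the following properties (up
to finitely many points).

{\rm(a)} Each $C_m$ contains $m$ $c$-arcs and each $D_m$ contains $m$ $d$-arcs; we
call these \emph{bad}. Each $C_*$ contains one $c$-arc and each $D_*$ one $d$-arc;
we call these \emph{good}. There are no others.

{\rm(b)} On $c$-arcs $\eta\le0\le\xi$, and on $d$-arcs $\xi\le0\le\eta$. On good
arcs $\xi+\eta=0$.

{\rm(c)} Off these arcs $\xi,\eta\ge0$, and $\eta=1$ on some interval there.
\end{lemma}

\begin{proof}
In each piece other than $E_m$, the first appearances of $b,d,c,a$ come in that
order, and so do the last appearances. Hence a gap of $a$, $b$, $c$, or $d$ that
contains a junction of two pieces contains all four other letters. Gaps inside a
piece satisfy \eqref{1.3} by inspection. So $w$ is interlacing, and the table lists
all its windows.

On a gap of $Z_j$ that is not an $ij$-window, $F_j-F_i$ changes sign only at the one
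point of $Z_i$ in the gap, from negative to positive. So the larger of the two
functions belongs to the letter that appears next. It follows that near every
junction the cyclic order is $ebdca$. There,
\[
X=\cyc{edc}=\cyc{abc}=1,\qquad Y=0,\qquad\eta=1.
\]

We now apply \eqref{5.1} and \eqref{5.4} to each piece. In $B_m$ all passes involve
$a$, so $\cyc{edc}=1$ and $Y=0$ throughout. In $E_m$ all passes involve $e$, so
$X=\cyc{abc}=1$. In both cases $\xi,\eta\ge0$.

In $C_m$ there is no pass among $c,d,e$, so $\xi\ge0$. The function $Y$ jumps up at
the $m$ passes $(bc)$ and down at the $m$ passes $(be)$. The $c$-arcs are the $m$
arcs where $Y=1$. In $D_m$ there is no pass among $a,b,c$, so $\eta\ge0$. The
function $X$ jumps down at the $m$ passes $(ad)$ and up at the $m$ passes $(cd)$. The
$d$-arcs are the $m$ arcs where $X=0$. The same applies to $C_*$ and $D_*$, with
$m=1$.

Finally, use \eqref{5.5}. In $C_*$, the $c$-arc ends before position $8$, and $X=1$
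up to position $11$. In $D_*$, the $d$-arc begins after position $11$, and $Y=0$ from
position $7$ on. So $\xi+\eta=X-Y=0$ on good arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Let $w=w_0\,B_{n_b-n_a}E_{n_e-n_d}(B_0)^t$, where
\[
w_0=\begin{cases}
D_*C_*&\text{if }g=h=1,\\
D_{h-2}D_*C_*C_{g-2}C_*D_*&\text{if }g,h\ge2,\\
D_{h-2}D_*C_*D_*&\text{if }g=1<h,\\
C_{g-2}C_*D_*C_*&\text{if }h=1<g.
\end{cases}
\]
By the table, $w$ has the required differences of degrees. For $t=0$, the letter $a$
appears $7$, $15$, $11$, and $11$ times in the four cases. So some $t\ge0$ gives
exactly the required degrees. (Example~\ref{E1.4} is $D_*C_*B_1E_1$.)

Suppose $w$ occurs. As in the proof of the Chebyshev--Markov--Stieltjes inequalities,
we look for test functions with suitable signs. We will find nonzero
$\psi\in\calT_{h-1}$ and $\chi\in\calT_{g-1}$ such that:
\begin{itemize}
\item[(T1)] $\psi\ge0$ off the $d$-arcs, $\psi\le0$ on bad $d$-arcs, and
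$\psi\le\chi$ on good $d$-arcs;
\item[(T2)] $\chi\ge0$ off the $c$-arcs, $\chi\le0$ on bad $c$-arcs, and
$\chi\le\psi$ on good $c$-arcs.
\end{itemize}
By Lemma~\ref{L5.3}, $\psi\xi+\chi\eta$ is then nonnegative almost everywhere and
positive on some interval. This contradicts \eqref{5.3}.

For an arc $I=(x,y)$, put $\tau_I=s_xs_y\in\calT_1$. It is negative on $I$ and positive
off its closure. We also allow $x=y$. Off the closure of $I$,
\begin{equation}\label{5.6}
(\log\tau_I)'(\theta)=\tfrac12\cot\tfrac{\theta-x}{2}+\tfrac12\cot\tfrac{\theta-y}{2}.
\end{equation}
Each term decreases as the counterclockwise angle from the endpoint to $\theta$ grows.
In particular, $\log\tau_I$ is concave there. Let $\psi_0$ be the product of the
$\tau_I$ over the bad $d$-arcs, and $\chi_0$ the product over the bad $c$-arcs.

\emph{Case 1: $g=h=1$.} Take $\psi=\chi=1$.

\emph{Case 2: $g,h\ge2$.} Here $\psi_0\in\calT_{h-2}$ and $\chi_0\in\calT_{g-2}$. Write
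$J_1,J_2$ for the good $d$-arcs and $K_1,K_2$ for the good $c$-arcs, so that the cyclic
order is
\[
\text{bad $d$-arcs},\ J_1,\ K_1,\ \text{bad $c$-arcs},\ K_2,\ J_2.
\]
Let $L_1$ be the arc from the start of $J_1$ to the end of $K_1$, and $L_2$ the arc from
the start of $K_2$ to the end of $J_2$. On these arcs put $f=\log(\psi_0/\chi_0)$. Going
counterclockwise from a bad $d$-arc, one meets $L_1$ before $L_2$. From a bad $c$-arc,
one meets $L_2$ first. So \eqref{5.6} gives
\[
f'(\theta_1)\ge f'(\theta_2)\qquad(\theta_1\in L_1,\ \theta_2\in L_2).
\]
Hence $f'\ge0$ throughout $L_1$, or $f'\le0$ throughout $L_2$.

In the first event, take $\psi=\tau_{J_2}\psi_0$ and $\chi=\lambda\tau_{K_2}\chi_0$ with
$\lambda>0$. By \eqref{5.6}, $\tau_{J_2}/\tau_{K_2}$ increases on $L_1$, and therefore so
does $\psi/\chi$. Choose $\lambda$ so that $\psi=\chi$ at a point between $J_1$ and $K_1$.
Then $\psi\le\chi$ on $J_1$ and $\chi\le\psi$ on $K_1$. Also $\psi\le0\le\chi$ on $J_2$ and
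$\chi\le0\le\psi$ on $K_2$. So (T1) and (T2) hold. In the second event, take
$\psi=\tau_{J_1}\psi_0$ and $\chi=\lambda\tau_{K_1}\chi_0$. Now $\psi/\chi$ decreases on
$L_2$, and we normalize it to equal $1$ between $K_2$ and $J_2$.

\emph{Case 3: $g=1<h$.} The cyclic order is: bad $d$-arcs, a good $d$-arc $J_1$, the
$c$-arc $(u,v)$, and a good $d$-arc $J_2$. We will take $\chi$ constant and
$\psi=\psi_I=\tau_I\psi_0$. Here $I$ belongs to the following continuous family of arcs.
Start with $J_2$ and shrink it to its final endpoint. Move this point counterclockwise to
the initial endpoint of $J_1$. Then let it grow to $J_1$.

Every $\psi_I$ is nonnegative off the $d$-arcs and nonpositive on the bad ones. It is
log-concave on the component of $\{\psi_I>0\}$ that contains $[u,v]$, and it is nonpositive
on the part of $J_1\cup J_2$ outside this component. If $\psi_I(u)=\psi_I(v)$ for some $I$,
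let $\chi$ be this common value. By concavity, $\psi_I\ge\chi$ on $(u,v)$ and
$\psi_I\le\chi$ on $J_1\cup J_2$, as required.

Otherwise, $\psi_I(v)-\psi_I(u)$ has the same sign for all $I$. If it is positive, take
$I=J_2$ and $\chi=\psi_I(u)$. Then $\psi_I\le0$ on $J_2$, and concavity gives
$\psi_I\le\chi$ on $J_1$ and $\psi_I\ge\chi$ on $(u,v)$. If it is negative, take $I=J_1$ and
$\chi=\psi_I(v)$.

\emph{Case 4: $h=1<g$.} Conditions (T1) and (T2) are symmetric under exchanging $\psi$ with
$\chi$ and $d$-arcs with $c$-arcs. So the construction of Case~3 applies.
\end{proof}

We close with the count. The upper bound follows the method that Goodman and Pollack
\cite{GP} used for configurations of points.

\begin{proof}[Proof of Theorem~\ref{T1.5}]
Let $Z_n$ be the set of $n$th roots of unity, for $1\le n\le N$. This family is interlacing,
and it stays so when the points of each set are moved slightly and independently. For
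$2\le q\le N/2$, a primitive $q$th root of unity lies in both $Z_q$ and $Z_{2q}$. When we
make the sets disjoint, we may put these two copies in either order. Different choices give
different patterns, because the point of $Z_1$ fixes where the cyclic word starts. The number
of such roots is asymptotic to $3N^2/(4\pi^2)$, and the lower bound follows.

The coefficients of $\tilde\Phi_n$ are polynomials of degree at most $n$ in the real and
imaginary parts of $\alpha_0,\dots,\alpha_{n-2},\beta_n$. Let $\Delta$ be the product of the
factors $1-\abs{\alpha_j}^2$, for $0\le j\le N-2$, and of the squared moduli of the resultants
of $\tilde\Phi_n$ and $\tilde\Phi_m$, for $n<m\le N$. It has degree $O(N^4)$. Consider the real
algebraic set
\[
\{(\alpha,\beta,t):\ t\Delta=1,\ \abs{\beta_1}^2=\dots=\abs{\beta_N}^2=1\}\subset\bbR^{4N-1}.
\]
Every realizable family of disjoint sets comes from a component of this set on which all
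$\abs{\alpha_j}<1$. On such a component the zeros move continuously and never meet, so the
pattern is constant. By Milnor's theorem \cite{Mil}, a subset of $\bbR^p$ defined by polynomial
equations of degree at most $r$ has at most $r(2r-1)^{p-1}$ components. Here this is at most
$\exp(c_2N\log N)$.
\end{proof}

\end{document}
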